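\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Gradient bounds for difference seminorms]{Gradient bounds for difference seminorms and testing on Wolff potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
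For $p>2$ we characterize the measures $\mu$ on $\R^n\times\R^n$ for which
$\iint|u(x)-u(y)|^p\,d\mu\le C\int|\nabla u|^p$: the inequality holds for all $u$ if and only if it holds for Wolff potentials. Nothing is assumed about $\mu$. In this range, the result settles the Euclidean case of equal exponents, which was left open in Maz'ya's work on difference seminorms. For all $1<p<\infty$ we also characterize the same inequality for Banach space valued functions, and we show that the two inequalities are not equivalent.
\end{abstract}

\maketitle

\section{Introduction}

The measures $\nu$ which satisfy the trace inequality $\int|u|^p\,d\nu\le C\int|\nabla u|^p$ can be described by capacities \cite{M2} or by testing conditions \cite{KS}. This is a problem about a positive operator, since nothing is lost when $u$ is replaced by a Riesz potential of $|\nabla u|$.

When a nonlocal energy is compared with the Sobolev energy, the value $u(x)$ is replaced by a difference $u(x)-u(y)$. The difference is still dominated by truncated Riesz potentials at $x$ and $y$, but now the domination may lose an unbounded factor, because the contributions of the two points can cancel over many scales at once. A necessary and sufficient condition has to detect this cancellation. We show that for $p>2$ one explicit family of test functions does so.

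\subsection{Set-up: measures and potentials}
Let $1<p<\infty$, $s=1/(p-1)$ and $p'=1+s$. Let $\mu$ be a positive Borel measure on $\{(x,y)\in\R^n\times\R^n\colon x\ne y\}$, and denote by $\|\mu\|_p\in[0,\infty]$ the best constant in
\begin{equation}\label{eq:main}
\iint|u(x)-u(y)|^p\,d\mu(x,y)\le C\int_{\R^n}|\nabla u|^p\,dx,\qquad u\in C_c^\infty(\R^n).
\end{equation}
Symmetrizing $\mu$ does not change the left side, so we always take $\mu$ to be symmetric. By mollification and Fatou's lemma, \eqref{eq:main} extends to compactly supported Lipschitz functions.

The letter $\theta$ denotes a positive measure on $\R^n$ with bounded density and compact support. Its \emph{Wolff potential} and \emph{Wolff energy} \cite{HW} at scale $r>0$ are
\[
W_r\theta(x)=\int_0^r\Big(\frac{\theta(B(x,t))}{t^{n-p}}\Big)^{s}\frac{dt}{t},
\qquad E_r(\theta)=\int W_r\theta\,d\theta .
\]

\begin{definition}[Testing conditions]
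Let $[\mu]_p$, $[\mu]_p^+$ and $[\mu]_{\mathcal C}$ be the best constants in
\begin{align*}
\iint|W_r\theta(x)-W_r\theta(y)|^p\,d\mu&\le[\mu]_p\,E_r(\theta),\\
\iint\big(W_{\min(r,|x-y|)}\theta(x)\big)^p\,d\mu&\le[\mu]^+_p\,E_r(\theta),\\
\iint_{B\times B}|x-y|^p\,d\mu&\le[\mu]_{\mathcal C}\,|B|,
\end{align*}
where $\theta$, $r>0$ and the ball $B$ are arbitrary.
\end{definition}

\subsection{Earlier results}
On the line, weighted inequalities between differences and derivatives have been studied by means of Hardy--Steklov operators; see Heinig and Sinnamon \cite{HS} and Nasyrova and Ushakova \cite{NU}. In higher dimensions, weighted Gagliardo seminorms are treated in \cite{HMPV}.

The closest work is that of Maz'ya \cite{M1}, who refers for the question to \cite[Problem 3]{KMP}. For a general $\mu$ and a domain in a Riemannian manifold he considers
\[
\Big(\iint|u(x)-u(y)|^q\,d\mu\Big)^{1/q}\le C\|\nabla u\|_{L^p}.
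\]
He gives an isoperimetric criterion when $q\ge p=1$. For $q>p>1$ he proves that the inequality is equivalent to $\mu(F_1\times F_2)^{p/q}\le B\operatorname{cap}_p(F_1,F_2)$ for all disjoint closed sets $F_1,F_2$. For $q=p>1$ he obtains only a sufficient condition. We have not found a characterization of this case in the literature.

\subsection{Aims of this paper}
We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $2<p<\infty$ and $n\ge1$. Then $\|\mu\|_p\approx[\mu]_p$, with constants depending only on $n$ and $p$.
\end{theorem}

The condition without cancellation also has an exact meaning, and here every $p$ is allowed. Let $\|\mu\|_p^{\rm vec}$ be the best constant such that $\iint\|u(x)-u(y)\|^p\,d\mu\le C\int\|Du\|^p$ for all Banach spaces $Y$ and all $u\in C^1_c(\R^n;Y)$.

\begin{theorem}\label{thm:vec}
Let $1<p<\infty$ and $n\ge1$. Then $\|\mu\|^{\rm vec}_p\approx[\mu]_{\mathcal C}+[\mu]_p^+$, with constants depending only on $n$ and $p$. If $2\le p<n$, there is a measure with $\|\mu\|_p<\infty$ and $[\mu]_p^+=\infty$.
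\end{theorem}

For $p>n$ there is the elementary criterion $\|\mu\|_p\approx[\mu]_{\mathcal C}$ (Remark~\ref{rem:morrey}), so the substance of Theorem~\ref{thm:main} is the range $2<p\le n$. We do not characterize the scalar inequality when $n\ge2$ and $1<p\le2$. There we only prove $[\mu]_p\lesssim\|\mu\|_p\lesssim[\mu]_{\mathcal C}+[\mu]_p^+$.

The proof of Theorem~\ref{thm:main} has two main steps. A corona decomposition (Section~\ref{sec:corona}) replaces a given $u$ by a family of Wolff potentials of controlled total energy. For most pairs $(x,y)$, one of these potentials grows at least as fast as $u$ along the cubes shrinking to $x$ and to $y$. A rigidity estimate (Section~\ref{sec:rigid}) then shows that, for most pairs, $u(x)$ is close to $u(y)$ whenever this potential has close values at $x$ and $y$.

Several known devices enter. We reduce to finitely many adjacent dyadic systems, as is done for potential type operators in \cite{K}, and we use the random grids of \cite{NTV}. The extremal measures of Lemma~\ref{lem:extremal} are a variant of the dual description of the modulus of a path family \cite{F}. The rigidity estimate counts jumps of martingales, as in the theory of $p$-variation \cite{L}, and is related to the Markov convexity of Lee, Naor and Peres \cite{LNP}, which also yields the example in Theorem~\ref{thm:vec}.

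\section{Definitions, notation and dyadic lemmas}

Implied constants depend only on $n$ and $p$. We write $M$ for the Hardy--Littlewood maximal operator, and fix an integer $m=m(n)$ with $2^m\ge100n^{3/2}$.

\subsection{Dyadic grids}\label{sec:grids}
A \emph{grid} $\D$ is a nested sequence of partitions $\D_i$, $i\in\Z$, where $\D_i$ is a translate of the partition into the cubes $2^{-i}([0,1)^n+l)$, $l\in\Z^n$. We write $Q_i(z)$ for the cube of generation $i$ containing $z$, and $\ell(Q)$ and $\hat Q$ for the side length and the parent of $Q$. To each pair $(x,y)$ we attach the integer $i_0=i_0(x,y)$ with
\[
8n|x-y|\le2^{-i_0}<16n|x-y|.
\]
The pair is \emph{adapted} to $\D$ if $Q_{i_0}(x)=Q_{i_0}(y)$. Every pair is adapted to one of the $2^n$ adjacent grids with cubes $2^{-i}([0,1)^n+l+(-1)^it)$, $t\in\{0,\frac13\}^n$. Indeed, in each coordinate the two possible sets of endpoints are at distance $2^{-i}/3$.

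Put $w_Q=\ell(Q)^{n-p}$. For non-negative functions $c$ and $F$ on $\D$ let
\[
\|c\|^p=\sum_Qc_Q^pw_Q,\qquad\E(F)=\sum_QF(Q)^{p'}w_Q^{-s}.
\]
H\"older's inequality gives $\sum_Qc_QF(Q)\le\|c\|\,\E(F)^{1/p'}$. Functions defined on a part of $\D$ are extended by zero.

\subsection{Estimates for Wolff potentials}
Given $\theta$, put $Q^*=7\sqrt n\,Q$ and
\[
b_j(z)=\big(2^{j(n-p)}\theta(B(z,3\sqrt n\,2^{-j}))\big)^s,\qquad
\bar b_Q=\Big(\frac{\theta(Q^*)}{w_Q}\Big)^s,\qquad
V_j=W_{2^{-j}}\theta-W_{2^{-j-1}}\theta .
\]
In any grid, $(\theta(Q)/w_Q)^s\le b_j(z)\le\bar b_Q$ for $Q=Q_j(z)$.

\begin{lemma}\label{lem:wolff}
Let $r$ be a power of two.
\begin{enumerate}
\item[(i)] $E_r(\theta)\approx E_{2r}(\theta)\approx\sum_{\ell(Q)\le r}\theta(Q)^{p'}w_Q^{-s}\approx\sum_{\ell(Q)\le r}\bar b_Q^pw_Q$.
\item[(ii)] $V_j$ is Lipschitz, and $V_j+2^{-j}|\nabla V_j|\lesssim b_j(z)$ on $B(z,\sqrt n\,2^{-j})$. Also $b_{j+m}\lesssim V_j$.
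\item[(iii)] The function $G=\sum_{\ell(Q)\le r}\ell(Q)^{-1}\bar b_Q\chi_Q$ satisfies $\|G\|_{L^p}^p\lesssim E_r(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\approx2^{-i}$, the quantities $\int\theta(B(x,t))^s\,d\theta(x)$, $\sum_{Q\in\D_i}\theta(Q)^{p'}$ and $\sum_{Q\in\D_i}\theta(Q^*)^{p'}$ are comparable, and they change by a bounded factor when the scale is doubled. This gives (i).

For (ii), use $B(x+h,t)\subset B(x,t+|h|)$ and shift the variable $t$. For $|h|\le2^{-j-2}$ this yields
\[
V_j(x+h)\le V_j(x)+C2^j|h|\big(2^{j(n-p)}\theta(B(x,2^{1-j}))\big)^s,
\]
which is the gradient bound. The other two bounds are immediate.

Part (iii) is a form of Wolff's inequality. By \cite[Proposition 2.2]{COV}, for $1<q<\infty$ and $e_Q\ge0$,
\[
\Big\|\sum_Qe_Q\chi_Q\Big\|_{L^q}^q\le C_q\sum_Qe_Q|Q|\Big(\frac1{|Q|}\sum_{Q'\subseteq Q}e_{Q'}|Q'|\Big)^{q-1}.
\]
Take $\tau=\min(1,p-1)$, $q=p/\tau$ and $e_Q=(\bar b_Q/\ell(Q))^\tau=(\theta(Q^*)\ell(Q)^{1-n})^{\tau s}$ for $\ell(Q)\le r$. Since $\tau s\le1$, Jensen's inequality bounds the average of $e_{Q'}$ over the $j$th descendants of $Q$ by $C2^{-j\tau s}e_Q$. Hence the right side is $\lesssim\sum e_Q^q|Q|=\sum\bar b_Q^pw_Q$. Finally, $G^\tau\le\sum e_Q\chi_Q$.
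\end{proof}

\subsection{Chains and flows}
A \emph{chain} is a finite sequence of cubes, each a child of the preceding one. For a chain $\gamma$ and $F\ge0$ let
\[
L_F(\gamma)=\sum_{Q\in\gamma}(F(Q)/w_Q)^s.
\]
If $\sigma$ is a finitely supported measure on chains, then $|\sigma|$ is its total mass, and $\sigma(Q)$ is the mass of the chains containing $Q$.

A \emph{flow} consists of a finite family $S$ of cubes and a function $\psi\ge0$ on $S$, with two properties. First, $S$ has a \emph{top} cube $R$ containing all its members, and every cube between a member and $R$ belongs to $S$. Second, $e(Q):=\psi(Q)-\sum_{\hat Q'=Q}\psi(Q')\ge0$ for $Q\in S$. If the chain from $R$ to $Q$ is given the mass $e(Q)$, then $\psi$ is represented by a measure on chains of total mass $\psi(R)$. The measure on $\R^n$ associated with the flow is
\[
d\theta_\psi=\sum_{Q\in S}e(Q)|Q|^{-1}\chi_Q\,dx .
\]

\begin{lemma}\label{lem:flow}
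Write $F^\sharp(Q)=\sum_{Q'\supseteq Q}F(Q')|Q|/|Q'|$, and let $(S,\psi)$ be a flow with top $R$.
\begin{enumerate}
\item[(i)] $\E(F^\sharp)\lesssim\E(F)$, and $\psi(Q)\le\theta_\psi(Q)\le\psi^\sharp(Q)$ for $Q\subseteq R$.
\item[(ii)] For $t>0$ there is $c\ge0$ on $S$ such that $\|c\|^p\le t\psi(R)$, and $\sum_{Q\in\gamma}c_Q=\min(t,L_\psi(\gamma))$ for all chains $\gamma$ in $S$ starting at $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $F^\sharp$ which comes from $j$th ancestors has energy $2^{-jp'}\E(F)$, so Minkowski's inequality gives the first claim. The second follows from $\theta_\psi(Q)=\psi(Q)+\sum_{Q'\supsetneq Q}e(Q')|Q|/|Q'|$.

The identity in (ii) determines $c$, and $c_Q^{p-1}w_Q\le\psi(Q)$. Thus $\|c\|^p\le\sum c_Q\psi(Q)$, which is at most $t\psi(R)$ by the representation of $\psi$ through chains.
\end{proof}

\begin{lemma}[Extremal measures]\label{lem:extremal}
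Let $F\ge0$ be finitely supported, let $\Gamma$ be a finite family of chains, and let $t>0$. There is a measure $\sigma$ on $\Gamma$ such that $L_{F+\sigma}\ge t$ on $\Gamma$, with equality $\sigma$-almost everywhere, and $\E(F+\sigma)-\E(F)\le p't|\sigma|$.
\end{lemma}

\begin{proof}
Minimize the convex and coercive function $\E(F+\sigma)/p'-t|\sigma|$ over $\sigma\in[0,\infty)^\Gamma$. Its partial derivatives are $L_{F+\sigma}(\gamma)-t$, which gives the first claim. By convexity, $\E(F+\sigma)-\E(F)\le p'\int L_{F+\sigma}\,d\sigma=p't|\sigma|$.
\end{proof}

\section{Consequences of the testing condition}

Both theorems use the following two conditions on $\mu$. In the first, $B$ is any ball and $r$ is its radius. In the second, $\theta$ and $r$ are arbitrary.
\begin{gather}
\iint_{x\in B}\min(|x-y|,r)^p\,d\mu\le A|B|,\label{eq:A1}\\
\iint_{|x-y|\ge r,\ \operatorname{dist}(y,\operatorname{supp}\theta)\ge r}W_r\theta(x)^p\,d\mu\le AE_r(\theta).\label{eq:A2}
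\end{gather}

\begin{lemma}\label{lem:nec}
For $1<p<\infty$ we have $[\mu]_p\lesssim\|\mu\|_p$. Moreover, \eqref{eq:A1} and \eqref{eq:A2} hold with $A\lesssim[\mu]_p$.
\end{lemma}

\begin{proof}
Since $\theta$ has bounded density, Lemma~\ref{lem:wolff} shows that $W_r\theta$ is Lipschitz and $\|\nabla W_r\theta\|_{L^p}^p\lesssim E_r(\theta)$. By dilation this holds for every $r$, and the first claim follows. In \eqref{eq:A2} we have $W_r\theta(y)=0$, so that this condition holds with $A=[\mu]_p$.

For \eqref{eq:A1}, let $\theta$ be Lebesgue measure on $B(z,1)$. Then $W_8\theta=\omega(|\cdot-z|)$ with $\omega$ non-increasing. Also $\omega'\le-c$ on $[3,6]$, because $|B(x,t)\cap B(z,1)|$ decreases at a definite rate in $|x-z|$ when $t$ is within $\frac12$ of $|x-z|$. Given $|x|\le n^{-1/2}$ and any $y$, choose $z$ among the $2n$ points $\pm4e_l$ so that $z\cdot(x-y)\ge4n^{-1/2}|x-y|$. Then $3\le|x-z|\le5$ and $|y-z|^2\ge|x-z|^2+6n^{-1/2}|x-y|$. Therefore
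\[
W_8\theta(x)-W_8\theta(y)\gtrsim\min(|x-y|,1).
\]
Testing these $2n$ potentials, and their translates and dilates, gives \eqref{eq:A1}.
\end{proof}

\begin{lemma}\label{lem:three}
Assume \eqref{eq:A1} and \eqref{eq:A2}. In any grid, for $g\ge0$, $c\ge0$ and $t>0$,
\begin{enumerate}
\item[(a)] $\displaystyle\iint\Big(2^{-i_0}\inf_{Q_{i_0}(x)}g\Big)^p\,d\mu\lesssim A\|g\|_{L^p}^p$;
\item[(b)] $\displaystyle\iint\sum_{i\ge i_0}c_{Q_i(x)}^p\,d\mu\lesssim A\|c\|^p$;
\item[(c)] $\displaystyle\mu\Big\{(x,y)\colon\sum_{i\ge i_0}c_{Q_i(x)}\ge t\Big\}\lesssim At^{-p}\|c\|^p$.
\end{enumerate}
By symmetry, the same holds with $Q_i(y)$ in place of $Q_i(x)$.
\end{lemma}

\begin{proof}
For a cube $R$, the measure $2^{-i_0p}\,d\mu$ gives mass $\lesssim A|R|$ to the pairs with $Q_{i_0}(x)\subseteq R$. Apply this to the maximal cubes contained in the level sets of $g$ to get (a). For $Q\in\D_i$, condition \eqref{eq:A1} gives $\mu\{x\in Q,\ i_0\le i\}\lesssim Aw_Q$, and (b) follows.

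In (c) we may assume that $c$ has finite support. By (b) we may discard the pairs for which some term of the sum exceeds $t/(16m)$. Let $h(Q)=\sum_{Q'\supsetneq Q}c_{Q'}$, and call $R$ a \emph{gate} if $\lfloor8h(R)/t\rfloor>\lfloor8h(\hat R)/t\rfloor$. For a gate $R$, let $\Gamma_R$ consist of the minimal chains which start at $R$ and have $c$-sum at least $t/8$. Let $S_R$ be the family of their cubes. Since $h(Q)-h(R)<t/8$ for $Q\in S_R$, a cube belongs to at most two of the families $S_R$. For every remaining pair in (c), there is a gate $R$ of generation at least $i_0+m$ such that $x$ lies in the last cube of a chain of $\Gamma_R$.

Fix $R$ and apply Lemma~\ref{lem:extremal} with $F=0$, $\Gamma_R$ and $t/8$. The resulting $\sigma$ is a flow with top $R$, and
\[
\E(\sigma)=|\sigma|t/8\le\sum_Qc_Q\sigma(Q),\qquad\text{so that}\quad\E(\sigma)\le\sum_{Q\in S_R}c_Q^pw_Q .
\]
Let $\theta=\theta_\sigma$ and $r=2\sqrt n\,\ell(R)$. Then $E_r(\theta)\lesssim\E(\sigma)$ by Lemmas~\ref{lem:wolff} and \ref{lem:flow}. The pairs attached to $R$ satisfy $W_r\theta(x)\gtrsim t$ and $|x-y|\ge3\sqrt n\,\ell(R)$. By \eqref{eq:A2} they have measure $\lesssim At^{-p}\E(\sigma)$. Now sum over the gates.
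\end{proof}

\begin{remark}\label{rem:morrey}
Part (a) only uses $[\mu]_{\mathcal C}$. If $n<q<p$, Morrey's inequality gives $|u(x)-u(y)|\lesssim2^{-i_0}\inf_{Q_{i_0}(x)}(M|\nabla u|^q)^{1/q}$. Together with Lemma~\ref{lem:nec}, this shows that $\|\mu\|_p\approx[\mu]_{\mathcal C}$ for $p>n$.
\end{remark}

\section{A corona decomposition by flows}\label{sec:corona}

In this section $1<p<\infty$, and $\mu$ plays no role. Let $\T$ consist of finitely many cubes of one generation, the \emph{roots}, and of all their descendants down to a fixed generation. Put $\lambda_k=32^k$ and fix $k_*\in\Z$.

\begin{proposition}\label{prop:corona}
Let $a\ge0$ be a function on $\T$. There is a finite collection of flows $(S,\psi_S)$ in $\T$, and for each $k\ge k_*$ there are a function $c^k\ge0$ on $\T$ and a choice of a flow $S_k(Q)\ni Q$ for every $Q\in\T$, with the following properties.
\begin{enumerate}
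\item[(i)] $\E\big(\sum_S\psi_S\big)+\sum_k\|c^k\|^p\lesssim\|a\|^p$.
\item[(ii)] Let $\gamma$ be a chain in $\T$ with first cube $Q_0$, and let $S=S_k(Q_0)$. If $\max_\gamma a\le\lambda_k$ and $\sum_\gamma c^k<8^{-s}\lambda_k$, then every subchain $\gamma'$ of $\gamma$ satisfies
\[
\sum_{Q\in\gamma'}a_Q\lesssim\lambda_k+L_{\psi_S}(\gamma').
\]
\end{enumerate}
\end{proposition}

We first dominate $a$ by superpositions of chains, and then extract flows from them.

\begin{lemma}[Domination]\label{lem:dom}
There are measures $\Theta_k\ge\Theta_{k+1}$, $k\ge k_*$, on chains in $\T$, vanishing for large $k$, such that $\sum_\gamma a\ge\lambda_k$ implies $L_{\Theta_k}(\gamma)\ge\lambda_k$, and
\[
\E(\Theta_{k_*})+\sum_k\lambda_k|\Theta_k|\lesssim\|a\|^p.
\]
\end{lemma}

\begin{proof}
Let $\Theta_k=0$ when $\lambda_k>\sum_Qa_Q$. Given $\Theta_{k+1}$, apply Lemma~\ref{lem:extremal} with $F=\Theta_{k+1}$ and $t=\lambda_k$ to the chains with $\sum_\gamma a\ge\lambda_k$. Call the resulting measure $\sigma_k$, and put $\Theta_k=\Theta_{k+1}+\sigma_k$. With $Z=\sum_k\lambda_k|\sigma_k|$, telescoping gives $\E(\Theta_{k_*})\le p'Z$. On the other hand,
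\[
Z\le\sum_k\int\sum_{Q\in\gamma}a_Q\,d\sigma_k(\gamma)=\sum_Qa_Q\Theta_{k_*}(Q)\le\|a\|(p'Z)^{1/p'}.
\]
Hence $Z\lesssim\|a\|^p$. Finally, $\sum_k\lambda_k|\Theta_k|\le2Z$.
\end{proof}

\subsection{The stopping rule}
We define the labels $S_k(Q)$ by downward induction on $k$, and write $\Psi_k(Q)=\psi_{S_k(Q)}(Q)$. For large $k$, all cubes under a given root are labelled by one flow with $\psi=0$.

Suppose that the labels of level $k+1$ are known. We go through $\T$ from the roots downwards and construct pairwise disjoint \emph{new} flows. Suppose first that $\hat Q$ belongs to a new flow $S$ with top $R$. Let $v$ be the $\Theta_k$-mass of the chains containing both $R$ and $Q$. If
\begin{equation}\label{eq:stay}
v\ge\tfrac12\Theta_k(Q)\quad\text{and}\quad\Theta_k(Q)>4\Psi_{k+1}(Q),
\end{equation}
we add $Q$ to $S$ and put $\psi_S(Q)=v$. Otherwise we call $Q$ an \emph{exit} of $S$. A cube $Q$ which is not added to a flow in this way becomes the top of a new flow, with value $\Theta_k(Q)$, provided that $\Theta_k(Q)>8\Psi_{k+1}(Q)$. The cubes of a new flow are labelled by that flow, and all other cubes keep their label of level $k+1$.

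By construction,
\begin{equation}\label{eq:Psi}
\Psi_k\le\Theta_k\le8\Psi_k,\qquad\text{and}\quad\Psi_k\ge2\Psi_{k+1}\ \text{on the new flows}.
\end{equation}
Call $Q$ a \emph{$k$-break} if it is a root or if $S_k(Q)\ne S_k(\hat Q)$. The $k$-breaks cut $\T$ into \emph{pieces}, each having a $k$-break as its top, and $\Psi_k$ is a flow on every piece. Let $\tau_k$ be the sum of $\Psi_k$ over the $k$-breaks. Then $\Psi_k$ is represented by a measure on chains of total mass $\tau_k$.

\begin{lemma}[Bound for the breaks]\label{lem:breaks}
$\tau_k\le7|\Theta_k|+11\tau_{k+1}$.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_k$ and $\pi=\Psi_{k+1}$, both viewed as measures on chains. For a new flow $S$ with top $R$, let $\Gamma^{\rm in}_S$ be the set of chains whose first cube is a child of a cube of $S$. Let $\Gamma^{\rm out}_S$ be the set of chains whose last cube is in $S$. The sets $\Gamma_S^{\rm in}$ are disjoint for distinct new flows, and so are the sets $\Gamma_S^{\rm out}$.

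A chain contains at most one exit of $S$. If it contains an exit but not $R$, it belongs to $\Gamma^{\rm in}_S$. Thus
\begin{equation}\label{eq:exits}
\sum_{Q\text{ exit of }S}\pi(Q)\le\pi(R)+\pi(\Gamma_S^{\rm in})\le\tfrac18\Theta(R)+\pi(\Gamma_S^{\rm in}).
\end{equation}
For the same reason, the sum of $\Theta(Q)$ over the exits which violate the first condition in \eqref{eq:stay} is at most $2\Theta(\Gamma_S^{\rm in})$. The other exits have $\Theta(Q)\le4\pi(Q)$. A chain through $R$ either ends in $S$ or contains an exit, so
\[
\Theta(R)\le\Theta(\Gamma_S^{\rm out})+2\Theta(\Gamma_S^{\rm in})+\tfrac12\Theta(R)+4\pi(\Gamma_S^{\rm in}).
\]
Therefore the sum $\Sigma$ of $\Theta(R)$ over the new tops is at most $6|\Theta|+8|\pi|$.

A $k$-break which is not a new top keeps its old label, and is either an exit or a $(k+1)$-break. By \eqref{eq:exits}, $\tau_k\le\Sigma+(\Sigma/8+|\pi|)+|\pi|$, and the claim follows.
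\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corona}]
By \eqref{eq:Psi}, $\sum_S\psi_S\le2\Theta_{k_*}$. Define $c^k$ by applying Lemma~\ref{lem:flow}(ii), with $t=\lambda_k$, to $\Psi_k$ on each piece. Then $\|c^k\|^p\le\lambda_k\tau_k$. Since $11<32$, Lemma~\ref{lem:breaks} gives $\sum_k\lambda_k\tau_k\lesssim\sum_k\lambda_k|\Theta_k|$. Now (i) follows from Lemma~\ref{lem:dom}.

For (ii), split $\gamma$ into $\gamma_1$ and $\gamma_2$, where $\gamma_2$ starts at the first $k$-break after $Q_0$ and is empty if there is none. Each piece visited by $\gamma_2$ is entered at its top, so $\sum_{\gamma_2}c^k\ge\min(\lambda_k,L_{\Psi_k}(\gamma_2))$. The hypothesis and \eqref{eq:Psi} give $L_{\Theta_k}(\gamma_2)<\lambda_k$, and therefore $\sum_{\gamma_2}a<\lambda_k$.

On $\gamma_1$ we have $\psi_S=\Psi_k\ge\Theta_k/8$. Cut $\gamma'\cap\gamma_1$ into consecutive blocks with $a$-sum in $[\lambda_k,2\lambda_k)$ and a remainder with $a$-sum below $\lambda_k$. Every block has $L_{\psi_S}\ge8^{-s}\lambda_k$, which proves (ii).
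\end{proof}

\section{A rigidity estimate on trees}\label{sec:rigid}

We next show that a function on a tree which is Lipschitz with respect to a height takes nearly equal values at most pairs of points of equal height. This is the only step which needs the strict inequality $p>2$.

\subsection{Heights and markers}
Let $X$ be a finite union of cubes of generation $j_0$ of some grid, let $\theta$ be a finite measure on $X$, and let $N\ge j_0$. For $j_0\le i\le N$, let $H_i$ and $f_i$ be real functions on $X$ which are constant on the cubes of generation $i$. Assume that
\[
|f_i-f_{i-1}|\le H_i-H_{i-1},\qquad\text{where }H_{j_0-1}=f_{j_0-1}=0 .
\]
Let $\Phi(z,\cdot)$ be the piecewise linear function on $[0,\infty)$ which takes the value $f_i(z)$ at $H_i(z)$ and is constant beyond $H_N(z)$. For $t\ge0$ let $Q(z,t)=Q_i(z)$, where $i$ is the least index with $H_i(z)>t$, or $i=N$ if there is none. These cubes form a partition $\Pi_t$ of $X$, which becomes finer as $t$ grows.

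A \emph{marker} is a triple $(Q,t,h)$ with $Q\in\Pi_t$ and $h>0$. A point $z$ \emph{meets} it in $[t_0,t_1]$ if $z\in Q$ and $[t,t+h]\subseteq[t_0,t_1]$.

\begin{proposition}\label{prop:rigid}
Let $p>2$. There are countable families $\mathscr M_k$, $k\in\Z$, of markers with $h\ge2^k$, such that
\begin{equation}\label{eq:cost}
\sum_k2^{kp}\sum_{(Q,t,h)\in\mathscr M_k}\theta(Q)h^{1-p}\lesssim\int H_N\,d\theta ,
\end{equation}
and such that the following holds. Suppose that $0\le t_0\le t_1$, that $Q(x,t)=Q(y,t)$ for $t<t_0$, and that neither $x$ nor $y$ meets a marker of $\mathscr M_k$ in $[t_0,t_1]$. Then $|\Phi(x,t_1)-\Phi(y,t_1)|\lesssim2^k$.
\end{proposition}

\begin{proof}
Let $\varphi(z,t)$ be the right derivative of $\Phi(z,\cdot)$. Then $|\varphi|\le1$, $\varphi(z,t)=0$ for $t\ge H_N(z)$, and $\varphi(\cdot,t)$ is constant on the cubes of $\Pi_t$.

A \emph{tile} of level $j$ is a set $Q\times I$, where $I=[l2^j,(l+1)2^j)$, $l\ge0$, and $Q\in\Pi_{\inf I}$. The tiles form nested partitions of $X\times[0,\infty)$. Let $\varphi_j$ be the average of $\varphi$ over the tiles of level $j$ with respect to $\theta\times dt$, taken to be zero on null tiles. Put $d_j=\varphi_j-\varphi_{j+1}$. Then $\varphi_j\to\varphi$ in $L^2(\theta\times dt)$ as $j\to-\infty$, and $\varphi_j\to0$ uniformly as $j\to\infty$. By orthogonality,
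\begin{equation}\label{eq:orth}
\sum_j\|d_j\|_2^2\le\int H_N\,d\theta .
\end{equation}
The function $\xi_{j,l}=\int_{l2^{j+1}}^{(l+1)2^{j+1}}d_j\,dt$ is constant on the cubes of $\Pi_{(2l+1)2^j}$, and has $\theta$-integral zero over each cube of $\Pi_{l2^{j+1}}$. For fixed $j$, these functions are therefore martingale differences in $l$, and $\sum_l\|\xi_{j,l}\|_{L^2(\theta)}^2\le2^{j+1}\|d_j\|_2^2$.

Given martingale differences $\xi_l$ and $\varepsilon>0$, call $l$ an \emph{$\varepsilon$-jump} if the sum of the differences since the previous jump exceeds $\varepsilon$ in modulus for the first time at $l$. The sums between successive jumps are orthogonal, so the $\theta$-integral of the number of jumps is at most $\varepsilon^{-2}\sum_l\|\xi_l\|^2_{L^2(\theta)}$. A sum over consecutive indices, none of which is a jump, has modulus at most $2\varepsilon$.

\smallskip
\emph{The markers.} Choose $\kappa>0$ with $\kappa(p-1)<1$ and $2\kappa<p-2$. Fix $k$ and write $\lambda=2^k$. For $j\ge k$ put $\rho=2^{k-j}$ and $\varepsilon_j=\lambda\rho^\kappa$. The family $\mathscr M_k$ has three parts, and we estimate the contribution of each to \eqref{eq:cost}.

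(1) The functions $\zeta_l=\int_{l\lambda}^{(l+1)\lambda}(\varphi-\varphi_k)\,dt$ are martingale differences, and $\zeta_l$ is constant on the cubes of $\Pi_{(l+1)\lambda}$. Take the marker $(Q,(l+1)\lambda,\lambda)$ whenever $l$ is a $\lambda$-jump on such a cube $Q$. Since $\sum_l\zeta_l=\sum_{j<k}\sum_l\xi_{j,l}$ in $L^2(\theta)$, the contribution is at most
\[
\lambda^{-1}\Big(\sum_{j<k}2^{(j+1)/2}\|d_j\|_2\Big)^2\lesssim\sum_{j<k}2^{(j-k)/2}\|d_j\|_2^2 .
\]

(2) For $j\ge k$, take the marker $(Q,(2l+1)2^j,2^j)$ whenever $l$ is an $\varepsilon_j$-jump of $(\xi_{j,l})_l$ on $Q$. For each $j$ the contribution is at most
\[
\lambda^p2^{j(1-p)}\varepsilon_j^{-2}2^{j+1}\|d_j\|_2^2=2\rho^{p-2-2\kappa}\|d_j\|_2^2 .
\]

(3) For $j\ge k$, take the marker $(Q,\inf I,\max(\lambda,\varepsilon_j/|d_j|))$ for each tile $Q\times I$ of level $j$ on which $|d_j|>2^{-j}\varepsilon_j=\rho^{1+\kappa}$. One such marker contributes at most
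\[
\lambda^p\theta(Q)(|d_j|/\varepsilon_j)^{p-1}=2^j\theta(Q)d_j^2\cdot\rho^{1-\kappa(p-1)}|d_j|^{p-3}.
\]
Since $\rho^{1+\kappa}<|d_j|\le2$, the contribution for each $j$ is $\lesssim(\rho^{1-\kappa(p-1)}+\rho^{p-2-2\kappa})\|d_j\|_2^2$.

All three bounds decay geometrically in $|j-k|$, so \eqref{eq:orth} gives \eqref{eq:cost}.

\smallskip
\emph{The estimate.} Let $T$ be the largest multiple of $\lambda$ with $T\le t_1-\lambda$, and put $T_j=2^j\lceil2^{-j}t_0\rceil$. The functions $\Phi(x,\cdot)$ and $\Phi(y,\cdot)$ are $1$-Lipschitz and agree on $[0,t_0]$. We may therefore assume $T>T_k$, and it suffices to compare them at $T$.

Write $\varphi=(\varphi-\varphi_k)+\sum_{j\ge k}d_j$. For $t<T_j$ the points $(x,t)$ and $(y,t)$ lie in the same tile of level $j$. Consequently,
\[
|\Phi(x,T)-\Phi(y,T)|\le2\lambda+\sum_{z\in\{x,y\}}\Big(\Big|\int_{T_k}^T(\varphi-\varphi_k)(z,t)\,dt\Big|+\sum_{j\ge k,\ T_j<T}\Big|\int_{T_j}^Td_j(z,t)\,dt\Big|\Big).
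\]
The first integral is at most $2\lambda$, since no marker of type (1) is met. The interval $[T_j,T)$ consists of consecutive dyadic intervals of length $2^{j+1}$ and at most three further intervals. The former contribute at most $2\varepsilon_j$, since no marker of type (2) is met. Each of the latter is an initial segment of a dyadic interval of length $2^j$, and its length is a multiple of $\lambda$. It contributes at most $\varepsilon_j$, since no marker of type (3) is met. As $\sum_{j\ge k}\varepsilon_j\lesssim\lambda$, the proof is complete.
\end{proof}

\section{The norm inequality for scalar functions}\label{sec:proof}

We prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:nec}, it remains to show that $\|\mu\|_p\lesssim A:=[\mu]_p$ when $A<\infty$, and Lemma~\ref{lem:three} is available.

\subsection{Preparations}\label{sec:prep}
Fix $u\in C_c^\infty$, which we may take to be real. Fix also one of the adjacent grids $\D$ of \ref{sec:grids}, and $\delta>0$. Let $\PP$ be the set of pairs adapted to $\D$ with $|x|,|y|\le1/\delta$ and $|u(x)-u(y)|\ge\delta$. The \emph{level} of such a pair is the number $\lambda=\lambda_k$ with
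\[
\lambda\le\varepsilon|u(x)-u(y)|<32\lambda .
\]
Here $\varepsilon=\varepsilon(n,p)$ will be chosen at the end, and no implied constant below depends on it. On $\PP$ the level is bounded below by some $\lambda_{k_*}$, and $i_0$ is bounded above and below. The \emph{cost} of a subset of $\PP$ is the integral of $\lambda^p\,d\mu$ over it. It suffices to show that $\PP$ has cost $\lesssim A\|\nabla u\|_{L^p}^p$, for then we let $\delta\to0$ and sum over the $2^n$ grids.

Let $\eta$ be a real Schwartz function whose Fourier transform is compactly supported and equals $1$ near the origin. Put $\eta_j=2^{jn}\eta(2^j\cdot)$, $u_j=u*(\eta_j-\eta_{j-1})$ and
\[
a_Q=\sup_{Q^*}\big(|u_j|+2^{-j}|\nabla u_j|\big),\qquad Q\in\D_j .
\]
Since $u_j$ is reproduced by a Schwartz kernel at scale $2^{-j}$, we have $a_Q\lesssim\inf_QMu_j$. By the maximal theorem, $p\ge2$ and the Littlewood--Paley inequality,
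\[
\|a\|^p\lesssim\sum_j2^{jp}\|u_j\|_{L^p}^p\le\Big\|\Big(\sum_j|2^ju_j|^2\Big)^{1/2}\Big\|_{L^p}^p\lesssim\|\nabla u\|_{L^p}^p .
\]
Choose $\T\subset\D$ as in Section~\ref{sec:corona}, containing $Q_{i_0}(x)$ for all pairs in $\PP$. Take its last generation $i^*$ so large that $\sum_{i>i^*}a_{Q_i(z)}\le\lambda_{k_*}$ for all $z$. Apply Proposition~\ref{prop:corona} to the restriction of $a$ to $\T$. For each resulting flow $S$, with top $R_S$ and associated measure $\theta_S$, put
\[
\mathcal A_S=E_{\ell(R_S)}(\theta_S)+\sum_{Q\subseteq R_S}a_Q\theta_S(Q).
\]
By Lemma~\ref{lem:flow}(i), $\sum_{S\colon R_S\supseteq Q}\theta_S(Q)\le(\sum_S\psi_S)^\sharp(Q)$. Hence Lemma~\ref{lem:wolff}(i), H\"older's inequality and Proposition~\ref{prop:corona}(i) give
\begin{equation}\label{eq:areas}
\sum_S\mathcal A_S\lesssim\|a\|^p\lesssim\|\nabla u\|_{L^p}^p .
\end{equation}

\subsection{First reduction}\label{sec:first}
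By Lemma~\ref{lem:three} and Proposition~\ref{prop:corona}(i), we may discard a set of cost $\lesssim A\|\nabla u\|_{L^p}^p$ so that every remaining pair of level $\lambda=\lambda_k$ satisfies, for $z\in\{x,y\}$,
\begin{equation}\label{eq:red1}
2^{-i_0}\inf_{Q_{i_0}(z)}M(\nabla u)\le\lambda,\qquad\sup_{i\ge i_0}a_{Q_i(z)}\le\lambda,\qquad\sum_{i\ge i_0}c^k_{Q_i(z)}<8^{-s}\lambda .
\end{equation}
Let $\PP_S$ be the set of remaining pairs with $S_k(Q_{i_0}(x))=S$, where $\lambda_k$ is the level of the pair. For these pairs, Proposition~\ref{prop:corona}(ii) and $\psi_S\le\theta_S$ give
\begin{equation}\label{eq:dominated}
\sum_{i=i_1}^{i_2}a_{Q_i(z)}\lesssim\lambda+\sum_{i=i_1}^{i_2}b_i(z),\qquad z\in\{x,y\},\quad i_0\le i_1\le i_2,
\end{equation}
where $b_i$ is formed with $\theta_S$. By \eqref{eq:areas}, it suffices to prove that $\PP_S$ has cost $\lesssim A\mathcal A_S$.

\subsection{Second reduction}
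From now on $S$ is fixed. Write $\theta=\theta_S$, $r=\ell(R_S)=2^{-j_0}$ and $V=W_r\theta=\sum_{j\ge j_0}V_j$. Note that $j_0\le i_0$ on $\PP_S$. Let $\varepsilon_0=\varepsilon_0(n,p)\le1$ be the constant of the next lemma. We use the testing condition for $V$, together with Lemma~\ref{lem:wolff} and Lemma~\ref{lem:three}(a),(b). After discarding a set of cost $\lesssim A\mathcal A_S$, every pair in $\PP_S$ satisfies, for $z\in\{x,y\}$,
\begin{equation}\label{eq:red2}
|V(x)-V(y)|\le\lambda,\qquad\sum_{j=j_0}^{i_0}2^{j-i_0}b_j(z)\le\lambda,\qquad\sum_{i\ge i_0}b_i(z)^p\le(\varepsilon_0\lambda)^p .
\end{equation}
For the middle condition we used that the sum is at most $2^{-i_0}\inf_{Q_{i_0}(z)}G$.

The measure $\theta$ may concentrate near faces of cubes of $\D$, and then its dyadic potential in $\D$ does not control $V$. We therefore introduce a second grid. Let $\omega_j$, $j\in\Z$, be independent and uniform in $\{0,1\}^n$, and let $\D'_i$ be the standard partition of generation $i$ translated by $\sum_{j>i}2^{-j}\omega_j$. Denote the cubes of $\D'$ by $Q'_i(z)$, and put $\beta_i(z)=(2^{i(n-p)}\theta(Q'_i(z)))^s$.

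\begin{lemma}[The random grid]\label{lem:random}
If $\varepsilon_0$ is small enough, then each pair satisfying \eqref{eq:red2} is \emph{good} with probability at least $\frac12$. By this we mean that it is adapted to $\D'$ and
\begin{equation}\label{eq:good}
\sum_{i=i_1}^{i_2}b_i(z)\lesssim\lambda+\sum_{i=i_1}^{i_2}\beta_i(z),\qquad z\in\{x,y\},\quad i_0\le i_1\le i_2 .
\end{equation}
\end{lemma}

\begin{proof}
The pair fails to be adapted with probability at most $n2^{i_0}|x-y|\le\frac18$.

Fix $z\in\{x,y\}$. Let $\Omega_i$ be the event that $Q_i'(z)$ is at distance at least $3\sqrt n\,2^{-i}$ from the complement of $Q'_{i-m}(z)$. On this event, $b_i(z)\lesssim\beta_{i-m}(z)$. The event is determined by $(\omega_j)_{j>i-m}$. Given $(\omega_j)_{j>i}$, the position of $Q'_i(z)$ in $Q'_{i-m}(z)$ is uniformly distributed. Thus $\mathbb P(\Omega_i)\ge\frac12$, and the events with $i$ in a fixed residue class modulo $m$ are independent.

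Cut the indices $i\ge i_0$ into consecutive blocks with $\lambda\le\sum b_i(z)<2\lambda$ and a remainder with sum below $\lambda$. In each block, some residue class carries a sum of at least $\lambda/m$. Apply Hoeffding's inequality to that class. If $b$ is the largest $b_i(z)$ in the block, we obtain
\[
\mathbb P\Big(\sum_{i\in\text{block}}b_i(z)\chi_{\Omega_i}<\frac\lambda{4m}\Big)\le\exp\Big(-\frac{\lambda}{8mb}\Big)\lesssim\frac{b^p}{\lambda^p}.
\]
By \eqref{eq:red2}, the sum of these probabilities over all blocks and both points is at most $\frac14$ when $\varepsilon_0$ is small.

Suppose that no block fails, and that $[i_1,i_2]$ contains exactly $\nu$ complete blocks. Then $\sum_{i_1}^{i_2}b_i(z)\le2(\nu+2)\lambda$, while
\[
\frac{\nu\lambda}{4m}\le\sum_{i=i_1}^{i_2}b_i(z)\chi_{\Omega_i}\le m\lambda+C\sum_{i=i_1}^{i_2}\beta_i(z).
\]
This proves \eqref{eq:good}.
\end{proof}

By Fubini's theorem, it now suffices to fix $\D'$ and show that the good pairs of $\PP_S$ have cost $\lesssim A\mathcal A_S$.

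\subsection{The height function}
Put $\alpha_j(z)=a_{Q_j(z)}+b_j(z)$, and choose $N\ge i^*$ with $\sum_{j>N}\alpha_j\le\lambda_{k_*}$ everywhere. Let $X$ be the union of the cubes of $\D'_{j_0}$ which meet $R_S$. For $v\in\{u,V\}$, $z\in X$ and $j_0\le i\le N$, let $f^v_i(z)$ be the value of $\sum_{j=j_0}^iv_j$ at the centre of $Q_i'(z)$. With $f^v_{j_0-1}=0$, define
\[
H_i=\sum_{j=j_0}^i\big(|f^u_j-f^u_{j-1}|+|f^V_j-f^V_{j-1}|\big).
\]

\begin{lemma}\label{lem:height}
We have $\int H_N\,d\theta\lesssim\mathcal A_S$. For a good pair, $z\in\{x,y\}$ and $v\in\{u,V\}$,
\begin{gather}
\Big|f_i^v(z)-\sum_{j=j_0}^iv_j(z)\Big|\lesssim\lambda,\qquad i_0\le i\le N,\label{eq:approx}\\
H_{i_2}(z)-H_{i_1-1}(z)\lesssim\lambda+\sum_{i=i_1}^{i_2}b_i(z),\qquad i_0<i_1\le i_2\le N .\label{eq:rise}
\end{gather}
\end{lemma}

\begin{proof}
Let $D_i(z)$ be $2^{-i}$ times the Lipschitz constant of $\sum_{j=j_0}^iv_j$ on $Q'_i(z)$. The left side of \eqref{eq:approx} is $\lesssim D_i(z)$. On $Q'_j(z)$ we have $|v_j|+2^{-j}|\nabla v_j|\lesssim\alpha_j(z)$, and therefore
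\[
|f_i^v-f^v_{i-1}|\lesssim\alpha_i+D_{i-1},\qquad D_i\lesssim\sum_{j=j_0}^i2^{j-i}\alpha_j .
\]
Thus $H_N\lesssim\sum_{j\ge j_0}\alpha_j$, and the $\theta$-integral of this sum is $\lesssim\mathcal A_S$ by Lemma~\ref{lem:wolff}(i).

Now let $z\in\{x,y\}$. Then $D_{i_0}(z)\lesssim\lambda$. For $v=V$ this follows from \eqref{eq:red2}. For $v=u$ it follows from \eqref{eq:red1}, because the sum telescopes and
\begin{equation}\label{eq:low}
\sup_{Q'_{i_0}(z)}|\nabla(u*\eta_j)|\lesssim\inf_{Q_{i_0}(z)}M(\nabla u),\qquad j\le i_0 .
\end{equation}
Hence $D_i(z)\lesssim2^{i_0-i}\lambda+\sum_{i_0<j\le i}2^{j-i}\alpha_j(z)$ for $i\ge i_0$. Since $\alpha_j(z)\le2\lambda$ for $j\ge i_0$, this gives \eqref{eq:approx}. It also bounds the left side of \eqref{eq:rise} by a multiple of $\lambda+\sum_{i_1}^{i_2}\alpha_i(z)$, and \eqref{eq:dominated} completes the proof.
\end{proof}

\subsection{Completion of the proof}
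Apply Proposition~\ref{prop:rigid} in the grid $\D'$ to $(H,f^u)$ and to $(H,f^V)$, and let $\mathscr M_k$ be the union of the two families of markers. For a good pair put
\[
t_0=H_{i_0}(x)=H_{i_0}(y),\qquad t_1=\min(H_N(x),H_N(y)).
\]
Then $Q(x,t)=Q(y,t)$ for $t<t_0$. By \eqref{eq:rise} and \eqref{eq:good}, there is a power of two $C_1=C_1(n,p)$ such that
\[
H_N(z)-H_{i_1-1}(z)\le C_1\Big(\lambda+\sum_{i=i_1}^N\beta_i(z)\Big),\qquad z\in\{x,y\},\quad i_0<i_1\le N .
\]
Call a good pair of level $\lambda$ \emph{marked} if $x$ or $y$ meets a marker of $\mathscr M_{k}$ in $[t_0,t_1]$, where $2^{k}=2C_1\lambda$.

We first estimate the cost of the marked pairs. Suppose that $z$ meets $(Q,t,h)$, and let $i_1$ be the generation of $Q$. Then $i_1>i_0$ and $H_N(z)-H_{i_1-1}(z)\ge h\ge2C_1\lambda$. Consequently $\sum_{i=i_1}^N\beta_i(z)\ge h/(2C_1)$. The function $\theta$ is a flow on the cubes of $\D'$ inside $Q$, down to generation $N$. By Lemma~\ref{lem:flow}(ii) and Lemma~\ref{lem:three}(c), the pairs marked by $(Q,t,h)$ have measure $\lesssim A\theta(Q)h^{1-p}$. By \eqref{eq:cost} and Lemma~\ref{lem:height}, the marked pairs have total cost $\lesssim A\mathcal A_S$.

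It remains to show that every good pair is marked if $\varepsilon$ is small. Consider an unmarked good pair, say with $t_1=H_N(y)$. Let $\iota\ge i_0$ be the largest index with $H_\iota(x)\le t_1$. By \eqref{eq:rise} and \eqref{eq:red2}, a single increment of $H_i(x)$ after $i_0$ is $O(\lambda)$. Proposition~\ref{prop:rigid} therefore gives
\begin{equation}\label{eq:level}
f^v_\iota(x)=f_N^v(y)+O(\lambda),\qquad v\in\{u,V\}.
\end{equation}
Take $v=V$. By \eqref{eq:approx}, the choice of $N$ and \eqref{eq:red2},
\[
\sum_{j>\iota}V_j(x)=V(x)-V(y)+O(\lambda)=O(\lambda).
\]
Since $b_{j+m}\lesssim V_j$, it follows that $\sum_{i>\iota}b_i(x)\lesssim\lambda$. Then $H_N(x)-H_\iota(x)\lesssim\lambda$ by \eqref{eq:rise}. Now \eqref{eq:level} with $v=u$ yields $f^u_N(x)=f_N^u(y)+O(\lambda)$.

Finally, $u=u*\eta_{j_0-1}+\sum_{j\ge j_0}u_j$, and the first term varies by $O(\lambda)$ between $x$ and $y$ by \eqref{eq:low} and \eqref{eq:red1}. With \eqref{eq:approx} we conclude that $|u(x)-u(y)|\le C_2\lambda$, where $C_2=C_2(n,p)$. For $\varepsilon=1/(2C_2)$ this contradicts the definition of the level. Theorem~\ref{thm:main} is proved. \qed

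\section{A characterization for vector-valued functions}

In this section we prove Theorem~\ref{thm:vec}.

\subsection{Necessity}
By Lemma~\ref{lem:nec}, conditions \eqref{eq:A1} and \eqref{eq:A2} hold with $A\lesssim\|\mu\|^{\rm vec}_p$. This bounds $[\mu]_{\mathcal C}$. To bound $[\mu]_p^+$, we may take $r=2^{-j_0}$. Choose smooth $\phi_Q$ with $\chi_Q\le\phi_Q\le\chi_{2Q}$ and $|\nabla\phi_Q|\lesssim1/\ell(Q)$. Consider the $\ell^1$-valued function $u=(\bar b_Q\phi_Q)_Q$, where $2^{-N}\le\ell(Q)\le r$. By duality and the maximal theorem, $\|\sum e_Q\chi_{2Q}\|_{L^p}\lesssim\|\sum e_Q\chi_Q\|_{L^p}$ for $e_Q\ge0$. Hence Lemma~\ref{lem:wolff}(iii) gives $\int\|Du\|^p\lesssim E_r(\theta)$.

If $i\ge i_0+m$, then $\phi_{Q_i(x)}$ equals $1$ at $x$ and $0$ at $y$. Therefore
\[
\|u(x)-u(y)\|_{\ell^1}\ge\sum_{\max(j_0,i_0+m)\le i\le N}\bar b_{Q_i(x)},\qquad
W_{\min(r,|x-y|)}\theta(x)\lesssim\sum_{i\ge\max(j_0,i_0)}\bar b_{Q_i(x)} .
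\]
Let $N\to\infty$, and estimate the at most $m$ missing terms by Lemma~\ref{lem:three}(b). This gives $[\mu]_p^+\lesssim\|\mu\|_p^{\rm vec}$.

\subsection{Sufficiency}
Let $A=[\mu]_{\mathcal C}+[\mu]^+_p$. Then \eqref{eq:A2} is immediate. Condition \eqref{eq:A1} holds up to a constant factor: for $|x-y|\le r$ use $[\mu]_{\mathcal C}$, and for $|x-y|>r$ test with Lebesgue measure on $2B$.

Given $u$, let $g=\|Du\|$. Define $\PP$, the levels and $\T$ as in \ref{sec:prep}, now with $i^*$ so large that $2^{-i^*}\|g\|_\infty\le\lambda_{k_*}$. We use the usual principal cubes. The roots are principal, and so are the maximal cubes of $\T$ inside a principal cube $P$ on which the average of $g$ exceeds $2\langle g\rangle_P$. Put $a_Q=\ell(Q)\langle g\rangle_Q$ for principal $Q$, and $a_Q=0$ otherwise. The averages grow geometrically along nested principal cubes, so $\|a\|^p\lesssim\int(Mg)^p\lesssim\int g^p$. By Poincar\'e's inequality and telescoping, for $z\in\{x,y\}$,
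\[
\|u(z)-\langle u\rangle_{Q_{i_0}(z)}\|\lesssim\sum_{i\ge i_0}2^{-i}\langle g\rangle_{Q_i(z)}\lesssim\lambda+2^{-i_0}\inf_{Q_{i_0}(z)}Mg+\sum_{i\ge i_0}a_{Q_i(z)} .
\]
The estimate \eqref{eq:areas} and the reduction in \ref{sec:first} apply to this $a$ for every $p>1$. For small $\varepsilon$, it follows from \eqref{eq:dominated} that the pairs in $\PP_S$ satisfy $\lambda\lesssim\sum_{z\in\{x,y\}}\sum_{i\ge i_0}b_i(z)$. With $r=\ell(R_S)$, Lemma~\ref{lem:wolff}(ii) gives
\[
\sum_{i\ge i_0+2m}b_i(z)\lesssim W_{\min(r,|x-y|)}\theta_S(z),
\]
and Lemma~\ref{lem:three}(b) controls the other $2m$ terms. Thus $\PP_S$ has cost $\lesssim AE_r(\theta_S)$. Summing over $S$ gives $\|\mu\|_p^{\rm vec}\lesssim A$.

\subsection{An example of cancellation}
We use the Markov $p$-convexity of $\R$ for $p\ge2$ (\cite{LNP}; see also \cite{MN}). Let $(X_t)_{t\in\Z}$ be a Markov chain, and let $\tilde X_t(\tau)$ be a copy which agrees with it up to time $\tau$ and then evolves independently. For every real function $u$ on the state space,
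\begin{equation}\label{eq:markov}
\sum_{k\ge0}\sum_t2^{-kp}\,\mathbb E|u(X_t)-u(\tilde X_t(t-2^k))|^p\lesssim\sum_t\mathbb E|u(X_t)-u(X_{t-1})|^p .
\end{equation}

Let $2\le p<n$ and $\rho=2^{-n/(n-p)}<\frac12$. Starting from the unit cube, replace each cube repeatedly by its $2^n$ corner cubes of relative side length $\rho$. Choose a uniformly random nested sequence $Q^0\supset Q^1\supset\cdots$ of these cubes. Given this sequence, choose independent points $X_t$, uniform in the central cubes $(1-2\rho)Q^t$. Put $X_t=X_0$ for $t<0$. This is a Markov chain, and we set
\[
\mu=\sum_{k\ge0}\sum_{t\ge2^k}2^{-kp}\operatorname{Law}\big(X_t,\tilde X_t(t-2^k)\big).
\]

For a cube $Q$ of the construction, let $U_Q$ be its interior with its closed grandchildren removed. These sets are connected and mutually similar, and they overlap at most twice. Each $U_Q$ contains the central cubes of $Q$ and of its children, up to null sets. Since $2^{-nt}\rho^{t(p-n)}=1$, Poincar\'e's inequality bounds the right side of \eqref{eq:markov} by a multiple of $\sum_Q\int_{U_Q}|\nabla u|^p$. Hence $\|\mu\|_p<\infty$.

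Let $\theta$ be normalized Lebesgue measure on the union of the cubes of step $N$. Then $\theta(B(x,R))\lesssim\min(R^{n-p},\rho^{-Np}R^n)$, so $E_1(\theta)\lesssim N$. If $t\le N$, then $\theta(B(X_t,R))\gtrsim R^{n-p}$ for $\sqrt n\,\rho^t<R<1$. With probability $1-2^{-n}$ the two chains separate at the first opportunity. In that case $|x-y|\gtrsim\rho^{t-2^k}$, and so $W_{\min(1,|x-y|)}\theta(x)\gtrsim2^k$ once $k$ is large. Summing over $2^k\le t\le N$, we obtain, for large $N$,
\[
\iint\big(W_{\min(1,|x-y|)}\theta(x)\big)^p\,d\mu\gtrsim N\log N .
\]
Thus $[\mu]^+_p=\infty$, and Theorem~\ref{thm:vec} is proved. \qed

\end{document}
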